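\documentclass{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\s}{\mathscr{S}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Singly generated planar algebras with 15 dimensional 3-boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subfactor planar algebras generated by a 2-box were classified by Bisch, Jones and Liu up to 14 dimensional 3-boxes, and by Liu in dimension 15 when a Yang-Baxter relation holds. We treat dimension 15 without that relation. For every index we determine the principal graphs up to depth 3 and restrict the structure of 2-boxes. For index at most $7+3\sqrt5$ we complete the classification. Up to duality exactly three further planar algebras appear. They come from the Haagerup fusion category, the Petersen graph, and the big cell of the Coxeter group $H_4$.
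\end{abstract}

\maketitle

\section{Introduction}

The planar algebra of a subfactor \cite{JonPA} can be described by generators and relations. Bisch and Jones proposed to classify the subfactor planar algebras $\s$ generated by one 2-box according to $\dim(\s_{3,\pm})$. There are fourteen 3-box diagrams without faces and two triangles, so 15 is the last dimension in which these diagrams must satisfy a relation.

Dimensions up to 13 were settled in \cite{BJ00,BJ03}. Bisch, Jones and Liu proved that in dimension 14 the planar algebra is BMW \cite{BJL}. Liu then classified the planar algebras with a \emph{Yang-Baxter relation}, which expresses each triangle by the other one and diagrams without faces. They are Fuss-Catalan, BMW, or members of a sequence $\mathscr{C}^N$ \cite{LiuYB}. More recently Li and Liu extended \cite{BJL} to several generators \cite{LL}.

This leaves dimension 15 with no Yang-Baxter relation. The case is not empty. The Petersen graph gives an example \cite{Ren,Sch}, and so do the McLaughlin graph and the orthogonal graphs $O^-(6,q)$, see \cite{Edg,SY}. We know of no earlier classification result for it. Our main theorem is the following.

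\begin{theorem}\label{main}
Let $\s$ be a subfactor planar algebra generated by a 2-box, with $\dim(\s_{3,\pm})=15$ and index at most $7+3\sqrt5\approx13.708$. Then $\s$ is BMW, or some $\mathscr{C}^N$, or up to duality the planar algebra generated by the 2-boxes of one of the following:
\begin{enumerate}
\item the subfactor of index $4+\sqrt{13}$ from the Haagerup fusion category;
\item the group/subgroup subfactor for $S_2\times S_3\subset S_5$, of index $10$;
\item a subfactor of index $7+3\sqrt5$ from Lusztig's fusion category for the big cell of $H_4$.
\end{enumerate}
All three exist, have 15 dimensional 3-boxes, and have no Yang-Baxter relation.
\end{theorem}

The first subfactor was found by Grossman and Snyder \cite{GS}, and the second belongs to the Petersen graph. We construct the third in Section \ref{construction}; see \cite{RT} for background on its category. Without a bound on the index we prove the following.

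\begin{theorem}\label{general}
Let $\s$ be a subfactor planar algebra generated by a 2-box, with $\dim(\s_{3,\pm})=15$, which is neither BMW nor any $\mathscr{C}^N$. Up to duality, the minimal projections $e,P_1,P_2$ of $\s_{2,+}$ satisfy
$$\delta\, P_1*P_1=ke+\mu P_2,$$
the index is $1+k+k(k-1)/\mu$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\mu=\frac{k}{k+1}$, and either $k=\frac{1+\sqrt{13}}{2}$ or $k\geq1+\sqrt5$;
\item[(b)] $\mu\geq1$ and $k\geq\mu(2+\sqrt\mu)$.
\end{enumerate}
The two principal graphs of $\s$ differ at depth 3.
\end{theorem}

In particular the self-dual planar algebras in dimension 15 are classified for every index. We do not classify the others beyond index $7+3\sqrt5$. A complete list would have to account for all 3-homogeneous graphs, whose classification \cite{CM} uses that of the finite simple groups.

Without a Yang-Baxter relation only one triangle reduces, and the structure of 2-boxes no longer gives an evaluation algorithm. It still determines the first moments of two spectral measures. We compare these moments with lower bounds for the atoms, which come from the principal graph, and only three values of $(k,\mu)$ survive. At two of them we obtain relations that remove squares and suitable pentagons, and these evaluate all closed diagrams. The remaining one reduces to the classification at index 5.

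\section{Background}

For subfactor planar algebras see \cite{JonPA,Jon12}.

\subsection{Notation}
Let $\s$ be a subfactor planar algebra with $\dim(\s_{2,\pm})=3$. We write $\delta$ for the value of a circle, $n=\delta^2$ for the index, $tr$ for the unnormalized Markov trace, $\F$ for the 1-click rotation, $\overline a$ for the contragredient and $a*b$ for the coproduct. The minimal projections of $\s_{2,+}$ are $P_1$, $P_2$ and the Jones projection $e$. A 2-box $a$ placed on the strings $i,i+1$ is denoted by $a_i$. We identify projections with bimodules, so that traces are dimensions.

As for spin models \cite{Jae}, we encode a diagram by a plane graph whose vertices are the unshaded regions and whose edges are the 2-boxes. We include a factor $\delta$ for each inner vertex and $\delta^{1/2}$ for each vertex on the top or bottom boundary. Then the following rules hold:
\begin{itemize}
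\item an isolated inner vertex has value $n$;
\item an edge labeled $J=id$ can be deleted, and an edge labeled $I=e$ can be contracted;
\item two parallel edges combine to $ab$, and two edges in series to $a\cdot b=\delta\,a*b$.
\end{itemize}
We identify $(\s_{2,+},\cdot)$ with the algebra $\s_{2,-}$ by $\delta\F$. An edge labeled $a$ between $x$ and $y$ is written $a(x,y)$.

On three boundary vertices, a \emph{triangle} is a labeled 3-cycle, and a \emph{star} is an inner vertex with three labeled legs. Stars are the triangles of the dual planar algebra. We say that $\s$ has a \emph{Yang-Baxter relation} if triangles and stars span the same space.

\subsection{Earlier classifications}
We use three known results.

\begin{theorem}[\cite{Liuex,BJ97}, see {\cite[Section 2.2]{BJL}}]\label{bipro}
If $P_1*P_1$ is supported on $e+P_1$, then $e+P_1$ is a biprojection, and the planar algebra it generates has at most 12 dimensional 3-boxes.
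\end{theorem}

\begin{theorem}[\cite{LiuYB}]\label{YB}
A subfactor planar algebra generated by a 3 dimensional 2-box space with a Yang-Baxter relation is Fuss-Catalan, BMW, or one of the $\mathscr{C}^N$.
\end{theorem}

\begin{theorem}[\cite{IMPPS}]\label{five}
An irreducible subfactor planar algebra of index 5 is Temperley-Lieb, or up to duality the group/subgroup planar algebra for $1\subset\mathbb{Z}_5$, $\mathbb{Z}_2\subset\mathbb{Z}_5\rtimes\mathbb{Z}_2$, $\mathbb{Z}_4\subset\mathbb{Z}_5\rtimes\mathbb{Z}_4$, $A_4\subset A_5$ or $S_4\subset S_5$.
\end{theorem}

\subsection{Skein theory}

\begin{definition}
We call $\s$ \emph{triangle-free} with parameters $(k,\mu)$ if $A=P_1$ is self-contragredient and $A\cdot A=kI+\mu P_2$ with $0<\mu<k$.
\end{definition}

In this case the triangle with three labels $A$ has norm 0, so it vanishes. Taking traces gives $k=tr(P_1)$ and $\ell:=tr(P_2)=k(k-1)/\mu$. Hence $k>1$ and $n=1+k+\ell$. Put
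$$\kappa=k-\mu,\qquad u=k\mu-\kappa .$$
Then $A\cdot A=\kappa I+\mu J-\mu A$. In $\s_{2,-}$ the element $A$ has the eigenvalue $k$ on $Q_k=J/n$. On the other two minimal projections $Q_r,Q_s$ its eigenvalues are the roots $r>0>s=-t$ of $x^2+\mu x-\kappa$. Thus $\mu=t-r$, $\kappa=rt$, and
\begin{equation}\label{par}
k=r^2+\mu r+\mu,\quad k-1=(r+1)(t-1),\quad n\mu=(k-r)(k+t),\quad u+r^2=\mu(k-r).
\end{equation}
Note that $k>t>r$. Put $f=tr(Q_r)$ and $g=tr(Q_s)$. From $f+g=n-1$ and $k+fr+gs=0$ we get
\begin{equation}\label{fg}
f-g=\frac{k(k+\mu-3)}{r+t},\qquad g-k=\frac{k(t-1)(r^2+r-\mu)}{\mu(r+t)}.
\end{equation}

Every label is a combination of $I$, $J$ and $A$, so it is enough to consider graphs labeled by $A$. A closed graph with a loop is 0. A bridge can be deleted at the cost of a factor $k/n$. Vertices of degree 2 and faces of degree 2 or 3 are removed by the rules above. We call these the \emph{elementary reductions}. They lower the number of edges, and their coefficients depend only on $(k,\mu)$. The next argument is borrowed from \cite[Section 2.3]{BJL}.

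\begin{lemma}\label{transfer}
The value of a closed graph with fewer than 12 edges depends only on $(k,\mu)$. If a linear relation among graphs with at most 5 edges holds in one triangle-free planar algebra, then it holds in every one with the same parameters.
\end{lemma}

\begin{proof}
By Euler's formula, a connected plane graph with all degrees at least 3 and all faces of degree at least 4 has at least 12 edges. This gives the first statement. The squared norm of a relation as in the second statement is a combination of closed graphs with at most 10 edges. So it vanishes in both planar algebras, and positivity applies.
\end{proof}

\section{Classification}\label{classification}

We first show that the planar algebra is triangle-free and find its principal graphs up to depth 3. Next we introduce the two spectral measures and prove Theorem \ref{general}. Then we bound the index, which leaves three pairs $(k,\mu)$, and prove uniqueness for each of them.

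\begin{lemma}\label{trianglefree}
Suppose $\s$ is generated by a 2-box, $\dim(\s_{3,\pm})=15$, and $\s$ has no Yang-Baxter relation. Then up to duality $\s$ is triangle-free. Moreover the eight stars with labels in $\{Q_r,Q_s\}$ are nonzero, and the stars span $\s_{3,\pm}$.
\end{lemma}

\begin{proof}
As in \cite{BJL}, $\dim(\s_{2,\pm})=3$. The triangles labeled by $e,P_1,P_2$ are mutually orthogonal, and exactly seven of those involving $e$ are nonzero. If the other eight are nonzero, then the triangles span $\s_{3,\pm}$.

Suppose one of the eight vanishes. If $\overline{P_1}=P_2$, put $k=tr(P_1)$. Frobenius reciprocity gives $P_1\cdot P_1=\alpha P_1+\beta P_2$ and $P_1\cdot P_2=kI+\alpha(P_1+P_2)$. Taking traces gives $\alpha=(k-1)/2$ and $\beta=(k+1)/2$. So $k=1$ and $\s$ is the planar algebra of $\mathbb{Z}_3$, which is impossible. Hence $\overline{P_i}=P_i$. By Theorem \ref{bipro} the vanishing triangle cannot involve both $P_1$ and $P_2$. After renumbering, $\s$ is therefore triangle-free. Its triangles span the same space as the 14 diagrams without faces.

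The same alternative holds for stars. If triangles and stars fell into the same case, then $\s$ would have a Yang-Baxter relation.
\end{proof}

The next lemma parallels the structure of triangle-free strongly regular graphs \cite{CGS}. It does not require $\s$ to be generated by 2-boxes. Let $E$ denote the projection $P_1$ placed on the strings $2,3$ of $\s_{j,-}$, $j\geq3$.

\begin{lemma}\label{prin}
Suppose $\s$ is triangle-free and $\dim(\s_{3,\pm})=15$. The stars span $\s_{3,\pm}$ if and only if $f,g>k$. In this case the dual principal graph has three vertices $Y,Z_r,Z_s$ at depth 3, of dimensions $\delta(k-1)$, $\delta(f-k)$, $\delta(g-k)$, and $Q_\theta$ is joined by single edges to $Y$ and $Z_\theta$. In the principal graph $P_1$ has one neighbour at depth 3 and $P_2$ has three.
\end{lemma}

\begin{proof}
The stars are the products $a_1b_2c_1$ in $\s_{3,-}$. Their span contains the basic construction ideal $M_3(\mathbb{C})$, in which $E$, $Q_r$ and $Q_s$ have rank one. In the complementary summand these projections have traces $\delta(k-1)$, $\delta(f-1)$ and $\delta(g-1)$, and $Q_r+Q_s=1$.

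The vanishing triangle reads $EA_1E=0$. So in that summand $EQ_rE=\frac{t}{r+t}E$ and $EQ_sE=\frac{r}{r+t}E$. The four elements $Q_\theta EQ_{\theta'}$ are then multiples of matrix units, and the diagonal units have trace $\delta(k-1)$. What remains of $Q_r$ and $Q_s$ is killed by $E$ and has trace $\delta(f-k)$ and $\delta(g-k)$. The stars span $9+4+2$ dimensions exactly when both remainders are nonzero. The statements about the graphs follow.
\end{proof}

For the rest of this section $\s$ is triangle-free and as in Lemma \ref{trianglefree}. Its 15 nonzero stars form a basis. So $Q_\theta\otimes Q_{\theta'}$ contains each of $Q_r,Q_s$ exactly once, for $\theta,\theta'\in\{r,s\}$.

Let $z\in\s_{4,-}$ be the central projection complementary to the basic construction ideal. Put $T=EA_1A_3E$. Let $\nu$ be the spectral measure of $T$ on $zE$, so that
$$\nu_j:=\int x^j\,d\nu=tr(zET^j).$$
Let $\Omega$ be the value of the cube graph divided by $n$.

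\begin{lemma}\label{moments}
We have
$$\nu_0=n(k-2)+1,\qquad \nu_1=u,\qquad \nu_2=nu(k-2\mu)+u^2,\qquad \nu_3=u^3,$$
\begin{equation}\label{cube1}
\Omega=\frac{\nu_4-u^4}{n}+2\mu^4(k^2+\ell\mu^2)+12k\mu^2\kappa^2+2\kappa^4 .
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq1$, $tr(T^j)$ is the value of the prism over a $j$-cycle. So for $j=0,\dots,4$ the numbers $tr(ET^j)$ are $nk$, $0$, $n(k^2+\ell\mu^2)$, $0$, $n\Omega$.

The ideal has three simple modules, indexed by $\theta\in\{k,r,s\}$, with trace weights $tr(Q_\theta)$. Their sum $\s_{4,-}e_1$ is the space of 3-boxes with upper vertices $x,y$ and lower vertex $v$. By Lemma \ref{prin}, $E$ has rank $3+2=5$ on it. In the module indexed by $\theta$ consider
$$\xi_\theta^\pm=A(x,y)\bigl(Q_\theta(x,v)\pm Q_\theta(y,v)\bigr).$$
One series reduction and the vanishing triangle give
$$T\bigl(A(x,y)Q_\theta(y,v)\bigr)=A(x,y)\bigl(\kappa\, Q_\theta(x,v)+\mu\theta\, Q_\theta(y,v)\bigr),$$
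and likewise with $x,y$ exchanged. So $T\xi_\theta^\pm=(\mu\theta\pm\kappa)\xi_\theta^\pm$. The squared norm of $\xi_\theta^\pm$ is a positive multiple of $k\pm\theta$. Only $\xi_k^-$ vanishes, and the other five vectors are a basis of the range of $E$. Hence the ideal contributes
$$\sum_\theta tr(Q_\theta)\bigl((\mu\theta+\kappa)^j+(\mu\theta-\kappa)^j\bigr)-u^j$$
to $tr(ET^j)$. The sums $\sum_\theta tr(Q_\theta)\theta^j$ are $n$, $0$, $nk$, $0$, $n(k^2+\ell\mu^2)$. Now subtract, using $k^2+\ell\mu^2-2k\mu^2-2\kappa^2=u(k-2\mu)$.
\end{proof}

Put $q_i=z(Q_s)_i$ and $q_i'=z(Q_r)_i$ for $i=1,3$. Then $(r+t)q_i=z(r-A_i)$ and $(r+t)q_i'=z(t+A_i)$. Since $EA_iE=0$, we have the following identities on $zE$:
\begin{equation}\label{cells}
Eq_1q_3E=\frac{T+r^2}{(r+t)^2},\qquad Eq_1q_3'E=Eq_1'q_3E=\frac{\kappa-T}{(r+t)^2},\qquad Eq_1'q_3'E=\frac{T+t^2}{(r+t)^2}.
\end{equation}
So $\nu$ is supported in $[-r^2,\kappa]$. Let $p$ be $q_1q_3$ minus the range projection of $q_1q_3E$. As $tr(q_1q_3)=g^2-1-f-g$, the trace of $p$ is
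$$D=g^2-n-\nu\bigl((-r^2,\kappa]\bigr).$$

\begin{lemma}\label{weights}
Every atom of $\nu$ has mass at least $k-1$. Every atom in $(-r^2,\kappa)$ has mass at least $\ell-1$. Either $D=0$ or $D\geq g-k$. If $D\in\{0,g-k\}$, then $pe_4p=p/n$ in $\s_{5,-}$.
\end{lemma}

\begin{proof}
Let $H$ be the simple $\s_{4,-}$-module of a depth 4 vertex of dimension $d$. Each eigenvalue of $T$ on $EH$ contributes mass at least $d$ to $\nu$. Suppose the vertex is joined to $Y,Z_s,Z_r$ by $a,b,c$ edges. Then
$$d\geq a(k-1)+b(g-k)+c(f-k),$$
and $EH$, $q_1H$, $q_1'H$ have dimensions $a$, $a+b$, $a+c$. This proves the first claim.

We have orthogonal sums
$$q_1H\supset pH\oplus q_1q_3EH\oplus q_1q_3'EH,\qquad q_1'H\supset q_1'q_3EH\oplus q_1'q_3'EH.$$
By \eqref{cells}, the last two summands in each sum have total dimension at least $a$. The inequality is strict if $T$ has an eigenvalue in $(-r^2,\kappa)$ on $EH$. In that case $a,b,c\geq1$ and $d\geq f+g-k-1=\ell-1$. If $pH\neq0$, then $b\geq1$ and $d\geq g-k$.

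If $D=g-k$, then $p$ is minimal and its vertex has only one edge. So $p$ stays minimal in $\s_{5,-}$, and $pe_4p$ is a multiple of $p$. The Markov property gives the scalar.
\end{proof}

For the second measure we pass to the unshaded planar algebra of the bimodule $V=P_1$. Its elements are represented by graphs in which consecutive boundary vertices are joined by $A$. A circle has value $k$, and a trace is the value of a closed graph divided by $n$.

Let $\varepsilon\in\mathrm{End}(V^{\otimes2})$ be the Jones projection and $C$ the 4-cycle, which is rotation invariant. The elementary reductions give $C\varepsilon=k\varepsilon$ and $C^2=\mu C+\kappa k\varepsilon$. So $C=k\varepsilon+\mu\pi$ for a projection $\pi$. Since $C$ factors through $1\oplus P_2$, the range of $\pi$ is a copy of $P_2$. The projection $\lambda=1-\varepsilon-\pi$ has trace $k^2-1-\ell=(k-1)u/\mu$. In particular $u\geq0$.

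\begin{lemma}\label{angle}
Suppose $u>0$. Put $y=1-1/\mu$ and $w=y+1/k=u/(k\mu)\in(0,1)$. There is a finitely supported positive measure on $[0,1]$ whose moments $M_j$ satisfy
$$M_1=k^2y\bigl(1+(k-2)w\bigr),\qquad M_2=k^2y\bigl(1-3w+(2k+1)w^2-kw^3\bigr),$$
\begin{equation}\label{cube2}
\Omega=k(r^6+t^6)+\mu^6\bigl(k(2\ell+1-k^2)+M_3\bigr).
\end{equation}
Its atoms have mass at least $1$, and its atoms in $(0,1)$ have mass at least $\ell/k$.
\end{lemma}

\begin{proof}
Since $\lambda\neq0$, the elements $a=\cup\otimes1$, $b=1\otimes\cup$ and $C$ of $\hom(V,V^{\otimes3})$ are independent. For $C_1=C\otimes1$ we have
$$C_1a=ka,\qquad C_1b=C,\qquad C_1C=\mu C+\kappa a.$$
The same holds for $C_2=1\otimes C$ with $a,b$ exchanged. So $C_1C_2$ has eigenvalues $r^2,t^2,0$ on their span.

Let $z'$ be the projection complementary to these three copies of $V$. It commutes with $C_i$, and $z'C_i=\mu z'(1-\lambda_i)$. Take the spectral measure of $\lambda_1\lambda_2\lambda_1$ on $z'\lambda_1$. We have
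$$tr(z')-tr(z'\lambda_1)-tr(z'\lambda_2)=k^3-3k-2k(k^2-2-\ell)=k(2\ell+1-k^2).$$
Two projections and their complements have the same angles in $(0,\pi/2)$. Therefore
$$tr\bigl((C_1C_2)^j\bigr)=k(r^{2j}+t^{2j})+\mu^{2j}\bigl(k(2\ell+1-k^2)+M_j\bigr),\qquad j\geq1.$$
For $j=1$ the left side is $k^3$. For $j=2$ it is $tr(C^2\F(C^2))=\mu^3k^2+\mu^2\kappa k+2\mu\kappa k^2+\kappa^2k$. For $j=3$ it is $\Omega$. Solving for $M_j$ gives the formulas.

The mass of an atom is a sum of dimensions of simple bimodules $U$. If the atom lies in $(0,1)$, then $U$ also occurs under $z'(1-\lambda_1)$, hence in $P_2\otimes V$. So $P_2\subset U\otimes V$ and $\dim U\geq\ell/k$.
\end{proof}

\begin{lemma}\label{uzero}
Suppose $u=0$, that is, $\mu=k/(k+1)$ and $n=k(k+1)$. Then $zT=0$. Either $k=\frac{1+\sqrt{13}}2$ and $D=0$, or $k\geq1+\sqrt5$. If $k=1+\sqrt5$, then $D=g-k$.
\end{lemma}

\begin{proof}
We have $\nu_2=0$. So $zT=0$ and $D=g^2-n-\nu_0=g^2-(k^3-k+1)$. Write $k=m^2+m-1$ with $m>1$. Then $r=k/(m+1)$, $t=k/m$ and $g=m^4(m+2)/(2m+1)$. Substitution gives
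\begin{equation}\label{fgm}
f-k=\frac{m(m+2)(m^3+m^2-2m-1)}{2m+1},\qquad g-k=\frac{(m^2-1)(m^3+2m^2-m-1)}{2m+1},
\end{equation}
\begin{align*}
(2m+1)^2D&=(m-1)(m+1)^2(m^3+m^2-2m-1)(k^2-k-3),\\
(2m+1)^2(D-g+k)&=(m^2-1)(m+2)(m^2-m-1)(m^5+3m^4+m^3-2m^2-3m-1).
\end{align*}
Since $f>k$, the sign of $D$ is that of $k^2-k-3$. If $D>0$, then $m>1.3$, so the quintic factor is positive. By Lemma \ref{weights}, $m\geq\frac{1+\sqrt5}{2}$, with equality exactly when $D=g-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{YB}, $\s$ has no Yang-Baxter relation, so Lemmas \ref{trianglefree} and \ref{prin} apply. If $u=0$, then Lemma \ref{uzero} gives (a).

Let $u>0$. Since $1+(k-2)w>0$, the inequality $M_1\geq0$ gives $\mu\geq1$. By Lemma \ref{moments} and \eqref{par}, the moments of order $0,1,2$ of the positive measure $(x+r^2)\,d\nu$ are $\frac{k-r}{\mu}$ times $\alpha$, $u\beta$, $u\gamma$, where
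$$\alpha=\mu^2+r^2(k+t)(k-2),\quad \beta=\mu^2+(k+t)(k-2\mu),\quad \gamma=\mu^2u+r^2(k+t)(k-2\mu).$$
Expanding both sides in $r$ and $\mu$ shows that
\begin{equation}\label{hankel}
\alpha\gamma-u\beta^2=k(k-1)(k+t)\,\kappa\,(r^2+r-\mu)(r^2-\mu).
\end{equation}
The left side is nonnegative by the Cauchy-Schwarz inequality. By \eqref{fg} and $g>k$ we have $r^2+r>\mu$. So $r^2\geq\mu$, which is the second inequality of (b) by \eqref{par}.
\end{proof}

\begin{lemma}\label{upositive}
If $u>0$ and $n\leq7+3\sqrt5$, then $(k,\mu)=(3,1)$.
\end{lemma}

\begin{proof}
Put $N=n-1=k(k-1+\mu)/\mu$, so $N<12.71$. By (b) we have $k\geq3$ and
$$N\geq(2+\sqrt\mu)\bigl(\mu(3+\sqrt\mu)-1\bigr)\geq9.$$
This forces $\mu<1.25$, and then $k^2\leq\mu N<16$. If $r^2\geq1.4$, then $k\geq1.4+2.18\mu\geq3.58\sqrt\mu$, so $N>12.8$. Thus
$$3\leq k<4,\qquad 1\leq\mu<1.25,\qquad \mu\leq r^2<1.4 .$$

\emph{Case 1: $\mu=1$.} Here $M_1=0$, so $M_3=0$. Comparing \eqref{cube1} with \eqref{cube2} gives $\nu_4=n(k-2)+1=\nu_2=\nu_0$. Hence $\nu$ is supported on $\pm1$. Suppose $r>1$. Then $D=g^2-n-\nu_0=g^2-(k^3-k^2+k)$. By \eqref{fg},
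$$2g=k^2-\frac{k(k-2)}{\sqrt{4k-3}}\leq k^2-k+2.$$
So $4D\leq k^2(k-3)^2-8k+4<0$, which is impossible. Therefore $r=1$ and $k=3$.

\emph{Case 2: $1<\mu\leq1.05$.} Here $0<y\leq1/21$, and $N\geq k(k+0.05)/1.05$ gives $k<3.63$. So
$$M_1=k(k-1)y\Bigl(2+y\,\frac{k(k-2)}{k-1}\Bigr)\leq2.11\,k(k-1)y<1,$$
and the measure of Lemma \ref{angle} has no atom at 1. The cubic in $M_2$ equals $1-1/k$ at $w=1/k$, and its derivative is at least $1-w$ on $[1/k,1]$. So $M_2\geq k(k-1)y$. The largest atom is then at a point $x\geq M_2/M_1\geq1/2.11$, and its mass is at least $\ell/k=(k-1)/\mu$. It follows that $M_1\geq(k-1)/(2.11\mu)$. Hence $2.11^2k(\mu-1)\geq1$. But the left side is less than $0.81$.

\emph{Case 3: $\mu>1.05$.} We first show that $\nu$ has no atom at $\kappa$. Put $\eta=\mu-1<1/4$ and $\sigma=r^2-1<0.4$. Then $u=1+\eta(k+1)<2.25$. Since $k-2\mu\geq1$, we have $u(k-2\mu)\geq k-2$. Therefore
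\begin{align*}
\int(x+r^2)(x-1)^2d\nu&=(u+r^2)(u-1)^2+n\bigl((k-2)r^2-(2-r^2)u(k-2\mu)\bigr)\\
&\leq3.65(k+1)^2\eta^2+2n(k-2)\sigma\\
&\leq(k-1)(31\eta^2+18.3\sigma).
\end{align*}
As $\kappa=r^2+\mu r\geq2+\sigma+\eta$, the integrand at $\kappa$ is at least
$$(3+2\sigma+\eta)(1+\sigma+\eta)^2\geq3+8\sigma+7\sigma^2+7\eta+5\eta^2>18.3\sigma+31\eta^2 .$$
The last step uses $3-10.3\sigma+7\sigma^2=(0.4-\sigma)(7.5-7\sigma)$ and $7\eta\geq28\eta^2$. So $\nu(\{\kappa\})<k-1$, and this mass is 0 by Lemma \ref{weights}.

Next we show that $\nu$ has at most one atom in $(-r^2,\kappa)$. We have $r+t\leq\sqrt{4k-3}\leq(k+2.14)/1.7$. By \eqref{fg},
$$f-g\geq\frac{1.7k(k-1.95)}{k+2.14}\geq1.25k-2.745,$$
because $0.45k^2-3.245k+5.8743$ has negative discriminant. Hence
$$g^2-n-2(\ell-1)\leq\tfrac14(N-1.25k+2.745)^2-3N+2k+1 .$$
Since $N\leq k(k+0.05)/1.05$, the point $(k,N)$ lies in the quadrilateral with corners $(3,9)$, $(3.62,12.71)$, $(4,12.71)$, $(4,9)$. The right side is convex in $(k,N)$, and at these corners it is less than $-4$, $-0.02$, $-1$, $-6$. So $\nu((-r^2,\kappa])\leq g^2-n<2(\ell-1)$, and the claim follows from Lemma \ref{weights}.

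Thus $(x+r^2)\,d\nu$ is concentrated at one point, and \eqref{hankel} vanishes. So $\mu=r^2$. With $h=r^3+2r^2-r-1>1$ we have
$$k=r^2(r+2),\qquad t=r(r+1),\qquad u=r^2h,$$
and the point is $u\beta/\alpha=r^3$. Hence $\nu_4=(r^3-r^2)\nu_3+r^5\nu_2$. Put $c=(r+2)(r^2-1)(r+1)>0$. Lemma \ref{angle} gives the first two formulas below, and comparing \eqref{cube1} with \eqref{cube2} gives the third:
$$M_1=c\bigl((r^2+r-1)h+1\bigr),\qquad M_1-M_2=\frac{ch}{r^2},\qquad M_2-M_3=\frac{ch}{r^4}.$$
So $0\leq M_1M_3-M_2^2=(M_1-M_2)(M_2-M_1/r^2)$. This says that
$$h\leq(r^2-1)\bigl((r^2+r-1)h+1\bigr).$$
The right side is at most $(r^2-1)(r^2+r)h$, which is less than $h$ because $r^2<1.25$. This is a contradiction.
\end{proof}

\begin{theorem}\label{uniqueness}
If $n\leq7+3\sqrt5$, then $n$ is $4+\sqrt{13}$, $10$ or $7+3\sqrt5$, and $\s$ is determined by $n$.
\end{theorem}

\begin{proof}
Lemmas \ref{uzero} and \ref{upositive} give the three values of $n$, each with one pair $(k,\mu)$.

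Suppose $u=0$. By positivity, $\s$ is determined by the values of closed graphs. We show by induction on the number of edges that these depend only on $(k,\mu)$. Since $\lambda=0$, we have $C=\mu(1+k\varepsilon)$. This relation removes a face of degree 4.

We also need a relation for pentagons. Write $F=Q_s$. Since $zT=0$, \eqref{cells} gives $p=q_1q_3-c\,q_1q_3Eq_1q_3$ with $c=(r+t)^2/r^2$. Let $v_\theta$ be the star with legs $F,F,Q_\theta$. The three trees $v_\theta v_\theta^*$ span the corner of the basic construction ideal cut out by $F_1F_3$. So
$$p=F_1F_3-c\,X+\sum_\theta c_\theta v_\theta v_\theta^*,\qquad X=F_1F_3EF_1F_3 .$$
The $c_\theta$ are fixed by $pv_\theta=0$. By Lemma \ref{transfer} they depend only on $(k,\mu)$.

By Lemmas \ref{weights} and \ref{uzero} we have $pe_4p=p/n$. Expand this relation, using $F\cdot F=F$. The term $Xe_4X$ has 9 edges. It is a pentagon with one vertex on the boundary and a leg labeled $F$ at each of the other four vertices. Every other term has fewer edges, or has 9 edges and a face of degree 3 or 4. The coefficient of $A$ in $F$ is nonzero, so the labels $A$ and $F$ are proportional modulo graphs with fewer edges. Hence a pentagonal face with four vertices of degree 3 reduces to graphs with fewer edges. (If two of its legs are the same edge, split that edge by $F=F\cdot F$ and rejoin it afterwards.)

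Consider a connected closed graph with at least one edge, to which no elementary reduction applies and which has no face of degree 4. Euler's formula reads
$$\sum_{\text{faces }\Phi}\Bigl(1-\frac{|\Phi|}2+\sum_{x\text{ a corner of }\Phi}\frac1{\deg x}\Bigr)=2 .$$
A face with a positive term is a pentagon with at least four corners of degree 3. These are distinct vertices, as there are no bridges. So the graph reduces, and the induction is complete. Similar evaluation arguments are used in \cite{MPS}.

Now suppose $(k,\mu)=(3,1)$, so that $f=5$ and $g=4$. The planar algebra of $S_5$ acting on the Petersen graph has the same parameters. There $Q_s$ is the standard representation of $S_5$. The star with three legs $Q_s$ is a nonzero multiple of the invariant cubic form, so it defines the multiplication of $\mathbb{C}^5=1\oplus Q_s$. The Q-system axioms are relations among graphs with at most 5 edges. By Lemma \ref{transfer}, $1\oplus Q_s$ is also a Q-system of dimension 5 in the dual even part $\mathcal{D}$ of $\s$.

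Since $Q_r\subset Q_s\otimes Q_s$, this Q-system generates $\mathcal{D}$ and is not Temperley-Lieb. For each pair $H\subset G$ in Theorem \ref{five}, one even part is $\mathrm{Rep}(G)$, and the dimensions in the other divide $|H|$. As $\mathcal{D}$ has a simple object of dimension 5, it is $\mathrm{Rep}(G)$ with $G=A_5$ or $S_5$.

The Q-system $1\oplus Q_r\oplus Q_s$ of $\s$ is now a 10 dimensional C$^*$-algebra with an ergodic action of $G$. Its matrix blocks have equal size, so it is $C(G/H)$ with $[G:H]=10$. The group $A_5$ has at least $1000/60>15$ orbits on triples. The inclusion $A_4\subset S_5$ has an intermediate subgroup, while $\s$ has no nontrivial biprojection. Only $S_2\times S_3\subset S_5$ remains.
\end{proof}

\section{Construction}\label{construction}

Both planar algebras with $u=0$ come from the following proposition. Its first step is a computation with rotational eigenvalues in the manner of \cite{Jon12}.

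\begin{proposition}\label{Qsystem}
Let $1,V,W,U$ be distinct simple objects of a unitary fusion category, with
\begin{equation}\label{fusion}
V\otimes V\cong1\oplus W,\qquad V\otimes W\cong V\oplus W\oplus U .
\end{equation}
If $\dim U\notin(1,2)\cup(4,5)$, then $\mathcal{A}=1\oplus V\oplus W$ is a Q-system. Its planar algebra is triangle-free with $k=\dim V$ and $u=0$, and has 15 dimensional 3-boxes.
\end{proposition}

\begin{proof}
Put $[3]=k^2-1$ and $[4]=k^3-2k$, and let $f^{(j)}$ be the Jones-Wenzl projections. For $j=3,4,5,6$ the space $\hom(1,V^{\otimes j})$ has dimension $0,2,1,6$. For $j=5$, conjugation is an antilinear map on a line, and its square is the Frobenius-Schur indicator of $V$. So the indicator is 1.

Thus $V$ generates an unshaded planar algebra with an uncappable 5-valent vertex $S$. We choose $S$ equal to its mirror image. We have $\F(S)=\zeta S$ with $\zeta^5=1$. View $S$ as a map $V^{\otimes3}\to V^{\otimes2}$, scaled so that $P=S^*S$ is the projection onto $W$. Write $P=G+\tau f^{(3)}$ with $\tau=[3]/[4]$. Then $G$ spans the orthogonal complement of the Temperley-Lieb diagrams, so $\F(G)=\omega G$. Since $\overline P=P$, we have $\omega^3=1$. From $tr(G^2)=\tau\dim U$ and $tr(f^{(3)}\F(f^{(3)}))=[4]/[3]$ we get
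$$\Theta:=tr(P\F(P))=\tau(1+\omega\dim U).$$

The diagram $\Theta$ has a copy of $S$ at each corner of a square. The sides are double strings, one diagonal runs inside, and the other runs outside. The two copies of $P$ are opposite sides. The two marked intervals of each lie in a common face next to that side. Moving both across the side changes nothing, since the two vertices turn in opposite senses. So we may put all marks inside the square. Reflection in the inner diagonal returns the same diagram, except that the marks at the two ends of this diagonal have crossed it, turning in the same sense. Hence $\overline\Theta=\zeta^{\pm2}\Theta$, and $\arg\Theta$ is a multiple of $36^\circ$.

If $\omega\neq1$, then $60^\circ\leq|\arg\Theta|<120^\circ$. By the law of sines, $\dim U$ would be $\sin72^\circ/\sin48^\circ\approx1.28$ or $\sin108^\circ/\sin12^\circ\approx4.57$. So $\omega=1$. Then $\Theta>0$ and $\zeta=1$.

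Choose $b,c>0$ with $b^2=k/(k+1)$ and $c^2=kb^2$, and regard $W$ as the range of $f^{(2)}$. Define $L:V\otimes\mathcal{A}\to\mathcal{A}$ on the three summands of $\mathcal A$ by
$$1_V,\qquad \cap\oplus bf^{(2)},\qquad b(\cap\otimes1)\oplus cS .$$
Define $R:\mathcal{A}\otimes V\to\mathcal{A}$ in the same way, with $1\otimes\cap$ in place of $\cap\otimes1$. We claim that $L(1\otimes R)=R(L\otimes1)$. Since $S$ is uncappable and rotation invariant, only two components need a computation.

On $V\otimes V\otimes V\to V$ the left side is $(1-b^2/k)(1\otimes\cap)+b^2(\cap\otimes1)$. The two coefficients are equal, so the sides agree.

On $V\otimes W\otimes V\to W$ put $\alpha=f^{(2)}(\cap\otimes1\otimes1)$ and $\beta=f^{(2)}(1\otimes1\otimes\cap)$. Both $S(1\otimes S)$ and $S(S\otimes1)$ are rotations of $P$. So the two sides are
$$b^2\beta+c^2G+c^2\tau\bigl(\alpha+\beta/[3]\bigr),\qquad b^2\alpha+c^2G+c^2\tau\bigl(\beta+\alpha/[3]\bigr).$$
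They agree because $c^2\tau(1-1/[3])=b^2$.

So the tensor algebra $\bigoplus_jV^{\otimes j}$ has commuting left and right actions on $\mathcal{A}$. They agree on the summand $1$, which generates $\mathcal{A}$. Hence $\mathcal{A}$ is the quotient by a two-sided ideal, and it inherits a multiplication $m$. On each summand of the first factor, $m$ is a multiple of an iterate of $L$. The definition gives $L^*=(1\otimes L)(\cup\otimes1)$, so $m^*$ is a right module map. This is the Frobenius relation. Then $mm^*$ is a bimodule map, hence a scalar, and $\mathcal{A}$ is a Q-system.

Finally $V\not\subset V\otimes V$ and $\ell=k^2-1$. By \eqref{fusion}, $W\otimes W\cong1\oplus V\oplus W\oplus U\oplus(V\otimes U)$ contains $W$ twice. So $\dim\hom(1,\mathcal{A}^{\otimes3})=7+3+3+2=15$.
\end{proof}

Let $\Gamma$ be a left cell of a finite Coxeter group, with $a$-value $a$. We recall Lusztig's category $\mathcal{J}_\Gamma$ from \cite[Section 10]{Lus} and \cite[Section 5]{EW}. One works with real Soergel bimodules, modulo the morphisms that factor through lower cells. The simple objects are the $B_x$ with $x\in\Gamma\cap\Gamma^{-1}$. The multiplicity space $N_{xy}^z$ consists of the morphisms $B_z\to B_xB_y$ of the lowest possible degree $-a$. Composition identifies both
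$$\bigoplus_mN_{xy}^m\otimes N_{mz}^w\qquad\text{and}\qquad\bigoplus_mN_{yz}^m\otimes N_{xm}^w$$
with the morphisms $B_w\to B_xB_yB_z$ of degree $-2a$, and this defines the associator.

We use two theorems of Elias and Williamson. First, $\mathcal{J}_\Gamma$ is rigid \cite[Theorem 5.2]{EW}. For the second, let $*$ denote the adjoint for the intersection forms, and let $\rho$ be multiplication by a dominant regular weight between $B_x$ and $B_y$. By the relative Hodge-Riemann relations \cite[Theorem 3.3]{EW}, the form on $N_{xy}^z$ defined by $(v')^*\rho^av=(v,v')\,id$ is definite of sign $(-1)^{(|x|+|y|-|z|-a)/2}$, where $|\cdot|$ is the length. The following consequence may be known to experts.

\begin{proposition}\label{unitary}
The complexification of $\mathcal{J}_\Gamma$ is a unitary fusion category.
\end{proposition}

\begin{proof}
Let $\rho_1,\rho_2$ act in the two gaps of $B_xB_yB_z$. On morphisms $B_w\to B_xB_yB_z$ of degree $-2a$ consider the form $(\xi')^*\rho_1^a\rho_2^a\xi$. Take $\xi=(v_1\otimes1)v_2$ with $v_1\in N_{xy}^m$ and $v_2\in N_{mz}^w$, and take $\xi'$ similarly with index $m'$. The map $v_1\otimes1$ intertwines multiplication in the last gap. Degree zero maps $B_m\to B_{m'}$ vanish for $m\neq m'$. So the form equals $\delta_{mm'}(v_1,v_1')(v_2,v_2')$. The same computation applies to the other bracketing, so the associator preserves the product forms.

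For both bracketings and all $m$, the product of the two signs is $(-1)^{(|x|+|y|+|z|-|w|-2a)/2}$. Multiplying each form by its sign therefore gives inner products on the $N_{xy}^z$ for which all associators are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{YB} and \ref{uniqueness} and Lemma \ref{trianglefree}, it remains to realize the three indices.

The even part of rank 4 of the Haagerup subfactor \cite{AH} satisfies \eqref{fusion} with $\dim V=\frac{1+\sqrt{13}}2$ and $\dim U=\frac{3+\sqrt{13}}2$, see \cite{GS}. Proposition \ref{Qsystem} gives a subfactor of index $4+\sqrt{13}$. It is the one in \cite[Theorem 1.2]{GS}.

Next let $\Gamma$ be the left cell $A_1$ of $H_4$, for which $|\Gamma\cap\Gamma^{-1}|=14$. The Grothendieck ring of $\mathcal{J}_\Gamma$ was computed by Alvis \cite[Section 4]{Alv}. With his numbering of the basis,
$$t_2^2=t_1+t_3,\qquad t_2t_3=t_2+t_3+t_4,$$
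where $t_1$ is the unit and $t_2$ has Perron-Frobenius eigenvalue $1+\sqrt5$. So \eqref{fusion} holds with $\dim U=9+4\sqrt5$. Propositions \ref{Qsystem} and \ref{unitary} give a subfactor of index $7+3\sqrt5$.

Finally, $S_5$ has 3 orbits on pairs and 15 orbits on triples of vertices of the Petersen graph. Its planar algebra is triangle-free with $(k,\mu)=(3,1)$.

In all three cases $f,g>k$, by \eqref{fgm} in the first two. By Lemma \ref{prin} the stars span the 15 dimensional 3-box space, while the triangles span only 14 dimensions. So the planar subalgebra generated by the 2-boxes has 15 dimensional 3-boxes and no Yang-Baxter relation.
\end{proof}

One can also replace the bound on the index by a bound on the 4-boxes.

\begin{corollary}
Let $\s$ be as in Theorem \ref{general}, of any index. If $\dim(\s_{4,\pm})\leq100$, then up to duality $\s$ is the planar algebra (1) of Theorem \ref{main}.
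\end{corollary}

\begin{proof}
The basic construction ideal of $\s_{4,-}$ has dimension $3^2+6^2+6^2=81$. So $\dim(z\s_{4,-})\leq19$.

Suppose $u>0$. Then $\nu_2^2>\nu_1\nu_3$, so $\nu$ has at least two atoms. One of them lies in $(-r^2,\kappa)$. Otherwise \eqref{hankel} would vanish, and then $\mu=r^2$ and $\kappa=u\beta/\alpha=r^3$, whereas $\kappa=r^3+r^2$. By the proof of Lemma \ref{weights}, $z\s_{4,-}$ has a block of size at least 6, or two blocks of sizes at least 4 and 2. Both are too large.

So $u=0$. By \eqref{cells}, the algebra generated by $q_1$, $q_3$ and $zE$ is the sum of $M_4(\mathbb{C})$ and the span of four orthogonal projections. These are $p$ and its analogues under $q_1q_3'$, $q_1'q_3$, $q_1'q_3'$. Their traces are $D$, $D+g(f-g)+1$ twice, and $D+f^2-g^2$. If $D>0$, then $f>g$ by \eqref{fg}, and the algebra has dimension 20. Hence $D=0$, and Lemma \ref{uzero} and Theorem \ref{uniqueness} apply.
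\end{proof}

\end{document}
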